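\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\title{The Exact Fermion Determinant and the Binding of Instantons in Compact $QED_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We study the instantons of compact lattice $QED_3$ with light staggered fermions, keeping the whole fermion determinant. We prove that, for every gauge field, the fermionic effective action dominates a scale invariant sum of Wilson loops of all sizes up to the Compton length. As a consequence, massless fermions bind an instanton and an anti-instanton at least logarithmically already at zero temperature, whatever the field between them. A similar bound holds for any number of instantons.

We then let the gauge field fluctuate. With $N$ massless fields, $N$ large, and any gauge coupling, a dipole of size $R\le N^{1/3}$ has probability at most $R^{-cN}$ at zero temperature. At temperatures above $CN^{-1/3}$ all the instantons belong to small neutral clusters and, at weak enough coupling, fractional test charges are deconfined.
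\end{abstract}

\section{Introduction}

Compact $QED_3$ is one of the few gauge theories where confinement can be traced to a definite class of configurations. Its instantons are Dirac monopoles in Euclidean spacetime. Having a finite action, they form a plasma, which produces an area law for the Wilson loop~\cite{polyakov}. For the pure lattice theory the area law is by now a theorem~\cite{gm,tomar}.

Massless fermions may spoil this mechanism. To second order in the gauge field, $N_f$ two-component flavours induce the action
\begin{equation}\label{nl}
S_{nl}\;=\;\frac{N_f}{32}\int d^3x\; f_\mu\,\frac{1}{\sqrt{-\partial^2}}\,f_\mu\;,
\end{equation}
where $f_\mu$ is the dual field strength, and this makes the instanton interaction logarithmic. In~\cite{kns} the logarithm was taken as a sign of deconfinement, while in~\cite{hs} it was argued that small dipoles screen it.

Fosco and Oxman~\cite{fo} concluded that massless fermions do deconfine, and that the resulting phase is stable. Their argument has two steps. First, the fermion determinant binds the instantons into dipoles. This rests on an estimate based on the overlap of two zero modes~\cite{aa}, which gives a power law suppression above a small temperature, but not at zero temperature. Second, the dipole liquid is modelled by a magnetization field with a postulated Gaussian action, and the Wilson loop is evaluated using (\ref{nl}).

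The best present understanding comes from the $1/N_f$ expansion. In~\cite{bkw}, the determinant was computed for a spherically symmetric monopole, giving a scaling dimension $\Delta\simeq 0.265\,N_f$, that is, an action $2\Delta\ln R$ for a pair at distance $R$. Corrections were obtained in~\cite{pufu}, and the logarithm was measured in~\cite{kn}. On this basis, Hermele et al.~\cite{hermele} argued that the large-$N_f$ theory is deconfined, and stressed that (\ref{nl}) does not apply to instantons. These analytical results are expansions around particular backgrounds. They do not exclude fields far from the symmetric saddle that carry the same flux at a lower cost.

Inequalities valid for all gauge fields are much scarcer. Reflection positivity shows that the determinant is largest in the absence of flux~\cite{bfs,lieb}. In~\cite{gp}, a fixed cost per excited plaquette was established for $Z_2$ fields. A stability estimate for continuous fluxes, which retains the high fermion frequencies, appears in section~7 of~\cite{quarter}. Bounds of the opposite sign, for static continuum fields, were given in~\cite{fry}. A cost per plaquette, however, acts like a local Maxwell term, and leaves the instanton action finite. Binding requires a contribution from every scale.

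In this article we obtain such a bound, and use it to derive the dipole liquid. Let $\Gamma$ be the exact effective action of one staggered field of mass $m$ on a lattice of side $L$, normalized to vanish for the free field. Let $\ell$ run over the powers of two up to $\ell_*=\min(L/64,\,1/2m)$. We prove the following statements, where $c$ and $C$ are positive constants.
\begin{enumerate}
\item[i)] For every gauge field,
\begin{equation}\label{main}
\Gamma\;\ge\;c\,S_{loop}\;,\qquad
S_{loop}\;\equiv\;\sum_{\ell\le\ell_*}\frac{1}{\ell^3}\sum_{\square_\ell}\big[1-\cos\Phi(\square_\ell)\big]\;.
\end{equation}
The inner sum is over all the square loops of side $\ell$, and $e^{i\Phi}$ is the Wilson loop.
\item[ii)] For every gauge field, with $\nu({\mathcal C}_\ell)$ the net instanton charge in a cube of side $\ell$,
\begin{equation}\label{charges}
\Gamma\;\ge\;c\sum_{\ell\le\ell_*}\frac{1}{\ell^3}\sum_{{\mathcal C}_\ell}|\nu({\mathcal C}_\ell)|\;.
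\end{equation}
For a single pair this gives $\Gamma\ge c\ln\min(R,\ell_*)$.
\item[iii)] Let the gauge field be dynamical, with any inverse coupling $\beta\ge0$ and $N\ge C$ staggered fields. At zero temperature and in infinite volume, the probability that a given cell holds an instanton which is unscreened up to distance $R$ is at most $\min(R,N^{1/3},1/m)^{-cN}$.
\item[iv)] At temperatures $T\ge\max(m,CN^{-1/3})$, every instanton belongs to a neutral cluster, and the cluster sizes have an exponential tail. If the fermions have charge $q\ge2$ and $\beta\ge C\ln(1/T)$, the Polyakov loop of unit charge has long range order.
\end{enumerate}
To our knowledge, i) and ii) are the first bounds that establish instanton binding uniformly over all gauge fields. They hold for a single staggered field and need no temperature. Statements iii) and iv) replace the assumed dipole liquid of~\cite{fo} by estimates in the full theory. We do not prove deconfinement at exactly zero temperature and fixed $N$, and we do not compute the constants.

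The article is organized as follows. In section~\ref{sec:det} we reduce the determinant to a family of two-dimensional ones. In section~\ref{sec:loops} we prove (\ref{main}), and in section~\ref{sec:inst} we apply it to instantons. Section~\ref{sec:liquid} deals with the gauge field fluctuations. We end with our conclusions.

\section{The fermion determinant on the lattice}\label{sec:det}

We work on a periodic $L\times L\times L_t$ lattice with $V$ sites. The sides $L\ge L_t$ are powers of two, larger than a fixed constant. We shall need $L_t\ne L$ only at finite temperature, and sections~\ref{sec:loops} and~\ref{sec:inst} assume $L_t=L$. The letters $\ell$, $r$, $\rho$ denote powers of two. The constants $c$, $C$ may change from line to line, but never depend on the field, the lattice, $m$, $N$ or $\beta$.

The staggered operator, with antiperiodic boundary conditions, is
\begin{equation}
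(D\chi)(x)=\sum_{j}(-1)^{x_1+\dots+x_{j-1}}\big[U_j(x)\chi(x+\hat\jmath)-\bar U_j(x-\hat\jmath)\chi(x-\hat\jmath)\big]\;.
\end{equation}
It describes four two-component flavours~\cite{bb}. Since $D$ is anti-Hermitian and connects even to odd sites, $\det(D+m)=\det(m^2-D^2)^{1/2}\ge0$. Denoting by $D_0$ the free operator, we set
\begin{equation}
\Gamma[U]\;=\;-\ln\frac{\det(D+m)}{\det(D_0+m)}\;,\qquad 0\le m\le\tfrac12\;.
\end{equation}
The product of the entries of $D$ around a plaquette or a straight cycle is minus the holonomy of $U$. These products fix $D$ up to a gauge transformation, so $\Gamma$ has all the lattice symmetries. The flux through a plaquette $p$, taken in $(-\pi,\pi]$, will be denoted by $F_p$.

\subsection{Reflections}\label{ssec:refl}

We first recall the chessboard estimate~\cite{fils,lieb} in the form we need. Let $D_x$ be the hopping operator within the layer $x_1=x$, without its sign $(-1)^x$. Let $W_x$ be the diagonal matrix of the links joining that layer to the next. Block elimination gives~\cite{gibbs}
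\begin{eqnarray}
\det(D+m)&=&\Big(\prod_x\det W_x\Big)\,\det(1+M_L\cdots M_1)\;,\label{transfer}\\
M_x&=&\begin{pmatrix}W_x^\dagger&0\\0&W_x^\dagger\end{pmatrix}
\begin{pmatrix}-m-(-1)^xD_x&1\\1&0\end{pmatrix}\;.\nonumber
\end{eqnarray}
Here $\det(1+M)={\rm Tr}\,\hat M$, where $\hat M=\oplus_k\wedge^kM$ depends multiplicatively on $M$.

Taking the adjoint of the second factor in $M_x$ just reverses the parity of $x$. Thus, if $Y$ is the product of the factors inside a slab of consecutive layers, $Y^\dagger$ is the product for its mirror image. Cut the lattice into an even number $n$ of equal slabs. The links between slabs give unitary factors, so H\"older's inequality for traces yields
\begin{equation}
\det(D+m)\;\le\;\prod_{j=1}^n\Big[{\rm Tr}\,(\hat Y_j^\dagger\hat Y_j)^{n/2}\Big]^{1/n}\;.
\end{equation}
Each trace is the determinant for the field obtained by repeatedly reflecting one slab.

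We may do this along several axes in turn. For a tiling by $n$ equal blocks of sites, let $U^B$ be the field obtained by repeatedly reflecting the block $B$, with $U=1$ on the links between blocks. Then
\begin{equation}\label{chess}
\Gamma[U]\;\ge\;\frac1n\sum_B\Gamma[U^B]\;.
\end{equation}
Single-site blocks give $\Gamma\ge0$. The same statements hold in two dimensions.

\subsection{Reduction to two dimensions}

Let us take as blocks the layers normal to the third axis. If $u$ is the field in one layer, $U^B$ is static, and the third term of $D$ anticommutes with the other two. Hence
\begin{equation}\label{slice}
\Gamma[U]\;\ge\;\sum_{\rm layers}{\mathcal E}[u]\;,\qquad
{\mathcal E}[u]\;=\;\frac{1}{L_t}\sum_\omega\gamma_{\mu(\omega)}[u]\;.
\end{equation}
Here $\omega$ runs over the antiperiodic frequencies, $\mu(\omega)^2=m^2+4\sin^2\omega$, and $\gamma_\mu$ is the two-dimensional analogue of $\Gamma$ with mass $\mu$. The same holds for the other two axes. Every term in ${\mathcal E}$ is nonnegative, which will allow us to assign different frequencies to loops of different sizes.

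We begin with the smallest loops:
\begin{equation}\label{plaq}
{\mathcal E}[u]\;\ge\;c\sum_p(1-\cos F_p)\;.
\end{equation}
This estimate is of the kind found in~\cite{gp,quarter}, and we include a proof for completeness. Every plaquette is a $2\times2$ block in one of four tilings. By (\ref{chess}), it suffices to consider the field of period four generated by one such block, with flux $F$.

By Bloch's theorem, $\gamma_\mu$ per block is then a Riemann sum of a function which is smooth in the momenta and in $F$, and analytic in $\mu>0$. The sum is even in $F$ and vanishes at $F=0$. Divided by $1-\cos F$, it therefore converges as the sides grow, uniformly for $1\le\mu\le3$. The limit $h(F,\mu)\ge0$ is continuous, and analytic in $\mu$.

The hopping expansion gives $h=2\mu^{-4}+O(\mu^{-6})$, so for each $F$ the zeros of $h$ are isolated. Its integral over $\pi/4\le\omega\le3\pi/4$ is thus positive and, by compactness, bounded below uniformly in $F$ and $m$. This proves (\ref{plaq}) when the sides exceed a fixed constant.

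\section{Wilson loop bound for the effective action}\label{sec:loops}

We first derive an inequality for $\gamma_\mu$ which is useful when the field is weak. We then show that the regions where it is useless are paid for by the action at smaller scales.

\subsection{Two dimensions: weak fields}\label{ssec:weak}

Let $A$ be a real link field whose sum along every straight cycle vanishes, and let $F=dA$. We shall show that, for $16/L\le\mu\le2$,
\begin{equation}\label{weak}
\gamma_\mu[e^{iA}]\;\ge\;c\,\big(F,(\mu^2-\nabla^2)^{-1}F\big)\;-\;\frac{C}{\mu}\sum_{\rm links}|A|^3\;,
\end{equation}
where $\nabla^2$ is the lattice Laplacian. No smallness of $A$ is assumed.

Write $D=D_0+X$, $G=(D_0+\mu)^{-1}$ and $K=G^{1/2}XG^{1/2}$. The operator $G$ is normal, and $|G|=\Omega(p)^{-1/2}$ with $\Omega=\mu^2+4\sin^2p_1+4\sin^2p_2$. We shall use
\begin{equation}\label{sums}
L^{-2}\sum_p\Omega(p)^{-s}\;\le\;C/\mu\qquad(s=\tfrac12,\,1,\,\tfrac32)\;.
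\end{equation}
For every complex $z$ one has $\ln|1+z|\le{\rm Re}(z-z^2/2)+C|z|^3$. By Weyl's inequality~\cite{simon}, the eigenvalues of $K$ satisfy $\sum|z_i|^3\le{\rm Tr}|K|^3$, so that
\begin{equation}
\gamma_\mu\;\ge\;{\rm Re}\big(-{\rm Tr}K+\tfrac12{\rm Tr}K^2\big)-C\,{\rm Tr}|K|^3\;.
\end{equation}

Now $X$ is a sum of four terms, each a shift times a function bounded by $|A|$. The Kato-Seiler-Simon inequality~\cite{simon} reads
\begin{equation}
{\rm Tr}|f(x)g(p)|^6\;\le\;\sum_x|f|^6\;L^{-2}\sum_p|g|^6\;.
\end{equation}
We apply it with $f=|A|^{1/2}$ and $g=\Omega^{-1/4}$ to the two halves of each term of $K$. H\"older's inequality and (\ref{sums}) then give ${\rm Tr}|K|^3\le C\mu^{-1}\sum|A|^3$.

Next, expand $e^{iA}$ in the first two traces. The terms beyond second order are bounded by
\begin{equation}
C\,\Big(\max_{x,y}|G(x,y)|+\max_x\sum_y|G(x,y)|^2\Big)\sum|A|^3\;\le\;\frac{C}{\mu}\sum|A|^3\;,
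\end{equation}
where we used $A^2|A'|\le|A|^3+|A'|^3$ in ${\rm Tr}K^2$. The first order term vanishes, since $\gamma_\mu\ge0$. It remains to bound the second order term $\gamma^{(2)}_\mu$ from below.

As $\gamma_\mu^{(2)}$ is gauge invariant, we may set $A_1=0$. Then $A_2$ has no modes with $k_2=0$. Let $\eta=(-1)^{x_1}$, and let $\partial_1$ be the free hopping operator along the first axis. At momentum $p$ along the second axis,
\begin{equation}
D_0+\mu\;=\;e^{i\eta\alpha/2}(\partial_1+a)\,e^{i\eta\alpha/2}\;,\qquad ae^{i\alpha}\equiv\mu+2i\sin p\;,
\end{equation}
because $\eta$ anticommutes with $\partial_1$. Define $0<\lambda<1$ by $\lambda^{-1}-\lambda=a$. The kernel of $(\partial_1+a)^{-1}$ is
\begin{equation}
g(n)=b\,\big[\lambda^n-(-1)^n\lambda^{L-n}\big]\;,\qquad b=\frac{1}{(\lambda+\lambda^{-1})(1+\lambda^L)}\;,
\end{equation}
for $0\le n<L$, and it satisfies $g(-n)=(-1)^ng(n)$.

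Primes will refer to the momentum $p'=p+k_2$. The vertex between $p$ and $p'$ is $2i\eta A_2\cos\bar p$, with $\bar p=p+k_2/2$. The bubble at separation $n$ is therefore $-4\cos^2\bar p\;g(n)g'(n)$, times $1$ for odd $n$ and $e^{\pm i\vartheta}$ for even $n$, where $\vartheta=\alpha+\alpha'$. Pairing $p$ with $p+\pi$ turns this phase into $\cos\vartheta$.

The tadpole does not depend on $k$, and the total must vanish at $k_1=0$, where $A_2$ is pure gauge. With orthonormal Fourier coefficients, we obtain $\gamma_\mu^{(2)}=\frac12\sum_k\Pi(k)|\tilde A_2(k)|^2$, where
\begin{eqnarray}
\Pi(k)&=&\frac4L\sum_p\cos^2\bar p\;\Big\{\cos^2\tfrac\vartheta2\,\big[H(0)-H(k_1)\big]\nonumber\\
&&\hspace{2.4cm}+\,\sin^2\tfrac\vartheta2\,\big[H(\pi-k_1)-H(\pi)\big]\Big\}\label{pol}
\end{eqnarray}
and $H(k)=\sum_ng(n)g'(n)e^{ikn}$.

The last sum is geometric. Suppose $\lambda\le\lambda'$, and put $t=\lambda\lambda'$, $w=\lambda/\lambda'$ and $P_t(k)=(1-t^2)/(1-2t\cos k+t^2)$. Then
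\begin{equation}
H(k)\;=\;bb'\big[(1-t^L)P_t(k)-\lambda'^L(1-w^L)P_{-w}(k)\big]\;,
\end{equation}
the case $w=1$ being understood as a limit. On $[0,\pi]$, $P_t$ decreases and $P_{-w}$ increases. Thus both brackets in (\ref{pol}) are nonnegative and, with $\hat k_j=2\sin(k_j/2)$,
\begin{equation}\label{Hdiff}
H(0)-H(k_1)\;\ge\;bb'(1-t^L)\,\frac{1+t}{1-t}\;\frac{t\,\hat k_1^2}{(1-t)^2+t\,\hat k_1^2}\;.
\end{equation}

Let $\kappa^2=\mu^2+\hat k_2^2$, and keep in (\ref{pol}) only the momenta with $|\bar p|\le\kappa/4$. There are at least $c\kappa L$ of them, and they have $\cos^2\bar p\ge1/2$. They also have $\cos^2(\vartheta/2)\ge1/2$, since
\begin{equation}
aa'\cos\vartheta\;=\;\mu^2-4\sin p\,\sin p'\;=\;\kappa^2-4\sin^2\bar p\;\ge\;0\;.
\end{equation}
Finally, $\mu\le a,a'\le2\kappa$. This implies $1-t\le2\kappa$, while $b$, $b'$, $t$ and $1-t^L$ are bounded below. We arrive at
\begin{equation}
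\Pi(k)\;\ge\;\frac{c\,\hat k_1^2}{\mu^2+\hat k^2}\;,\qquad\hat k^2=\hat k_1^2+\hat k_2^2\;.
\end{equation}
Since $|\tilde F|^2=\hat k_1^2|\tilde A_2|^2$, this proves (\ref{weak}).

\subsection{Two dimensions: arbitrary fields}\label{ssec:strong}

Throughout this subsection $\rho\le r\le2\ell_*$ and $r\ge2$. Let $\bar\gamma_\rho$ be the average of $\gamma_{\mu(\omega)}$ over the frequencies with $1/\rho\le\mu(\omega)<2/\rho$. There are at least $cL/\rho$ of these, so
\begin{equation}\label{windows}
\sum_\rho\rho^{-1}\,\bar\gamma_\rho[u]\;\le\;C\,{\mathcal E}[u]\;.
\end{equation}

Let $Q$ be a square of $r\times r$ sites, and $\nabla_Q^2$ the Laplacian on its $(r-1)^2$ plaquettes, with Dirichlet conditions. We measure the field in $Q$ by
\begin{equation}
y_\rho(Q)=\big(F,(\rho^{-2}-\nabla_Q^2)^{-1}F\big)\;,\qquad
z(Q)=\sum_{\rho\le r}(r/\rho)^{3/4}\,y_\rho(Q)\;.
\end{equation}
Equivalently,
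\begin{equation}\label{dual}
y_\rho(Q)\;=\;\sup_f\frac{(f,F)^2}{\|f\|_\rho^2}\;,\qquad\|f\|_\rho^2=\sum|\nabla f|^2+\rho^{-2}\sum f^2\;,
\end{equation}
where $f$ is supported on the plaquettes of $Q$. The exponent $3/4$ is not special: we only need it to lie between $2/3$ and $1$.

Let ${\mathcal Q}_r$ be the family of squares whose central plaquette has coordinates divisible by $r/2$. It consists of four tilings. Our aim is to show that
\begin{equation}\label{goal}
\sum_r\frac1r\sum_{Q\in{\mathcal Q}_r}\min\big(z(Q),1\big)\;\le\;C\,{\mathcal E}[u]\;.
\end{equation}

\paragraph{Squares with small $z$.} The flux of the reflected field $u^Q$ is the odd extension of $F$, of period $2r$, and it vanishes between blocks. Let $\psi$ solve $-\nabla^2\psi=F$ and be odd too, and let $A$ be its rotated gradient, so that $dA=F$. By oddness, $A$ sums to zero along every straight cycle. The field $u^Q$ also has trivial holonomy on these cycles, so it is gauge equivalent to $e^{iA}$.

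On one period, the Hausdorff-Young and H\"older inequalities give
\begin{eqnarray}
\sum|A|^3&\le&\frac Cr\Big(\sum_{k\ne0}|\tilde A|^{3/2}\Big)^2\nonumber\\
&\le&\frac Cr\Big(\sum_{k\ne0}(r|\hat k|)^{3/4}\frac{|\tilde F|^2}{\hat k^2}\Big)^{3/2}\Big(\sum_{k\ne0}(r|\hat k|)^{-9/4}\Big)^{1/2}\;.
\end{eqnarray}
The last sum is bounded, because $9/4>2$. The previous one is at most $Cz(Q)$, as one sees by keeping, for each $k$, a term of $z(Q)$ with $\rho|\hat k|$ of order one. Hence $\sum|A|^3\le Cz(Q)^{3/2}/r$.

With $n=(L/r)^2$ the number of blocks, (\ref{weak}) now implies
\begin{equation}
e(Q)\;\equiv\;\frac1n\sum_{\rho\le r}(r/\rho)^{3/4}\,\bar\gamma_\rho[u^Q]\;\ge\;c\,z(Q)-C\,z(Q)^{3/2}\;,
\end{equation}
where we used $\sum_{\rho\le r}(\rho/r)^{1/4}\le C$. So there is a constant $0<z_0\le1$ such that $e(Q)\ge cz(Q)$ whenever $z(Q)\le z_0$. For the other squares, $e(Q)\ge0$.

On the other hand, (\ref{chess}) and (\ref{windows}) give
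\begin{equation}
\sum_r\frac1r\sum_{Q\in{\mathcal Q}_r}e(Q)\;\le\;4\sum_\rho\frac{\bar\gamma_\rho[u]}{\rho}\sum_{r\ge\rho}(\rho/r)^{1/4}\;\le\;C\,{\mathcal E}[u]\;.
\end{equation}
Therefore,
\begin{equation}\label{small}
\sum_r\frac{s_r}{r}\;\le\;C\,{\mathcal E}[u]\;,\qquad s_r\;\equiv\sum_{Q\in{\mathcal Q}_r:\;z(Q)\le z_0}z(Q)\;.
\end{equation}

\paragraph{Squares with large $z$.} The key observation is that $z$ can only grow by a bounded factor from one scale to the next. For $r\ge32$, call $Q'\in{\mathcal Q}_{r/16}$ a {\em part\/} of $Q\in{\mathcal Q}_r$ if the coordinates of their centres differ by at most $r/2$. Each $Q$ has $33^2$ parts, and each $Q'$ is a part of at most nine squares.

The product tent functions $\tau_{Q'}$, supported on the plaquettes of the parts, add up to one on $Q$ and have gradients at most $C/r$. For $\rho'=\min(\rho,r/16)$, it follows that $\|\tau_{Q'}f\|_{\rho'}\le C\|f\|_\rho$. Inserting $f=\sum\tau_{Q'}f$ in (\ref{dual}), we find $y_\rho(Q)\le C\sum_{Q'}y_{\rho'}(Q')$. Summing over $\rho$,
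\begin{equation}\label{grow}
z(Q)\;\le\;C_1\max_{Q'}z(Q')\;,
\end{equation}
with a constant $C_1\ge1$.

Let $\epsilon=z_0/C_1$, and let $n_r$ be the number of squares in ${\mathcal Q}_r$ with $z>\epsilon$. By (\ref{grow}), such a square either has $z\le z_0$, or has a part with $z>\epsilon$. Thus
\begin{equation}\label{rec}
n_r\;\le\;\frac{s_r}{\epsilon}+9\,n_{r/16}\qquad(r\ge32)\;.
\end{equation}
For $r\le16$ we have $z(Q)\le C\sum_{p\in Q}F_p^2$, so $n_r\le C{\mathcal E}$ by (\ref{plaq}). Dividing (\ref{rec}) by $r$ and summing,
\begin{equation}
\sum_r\frac{n_r}{r}\;\le\;C\,{\mathcal E}+\frac{9}{16}\sum_r\frac{n_r}{r}\;.
\end{equation}
Hence $\sum_rn_r/r\le C{\mathcal E}$. Together with (\ref{small}), this proves (\ref{goal}).

\subsection{Three dimensions}

Within a layer, every square loop of side $\ell$ lies in some $Q\in{\mathcal Q}_{2\ell}$, and each $Q$ contains $\ell^2$ such loops. Let $1_\square$ be the characteristic function of the plaquettes inside a loop, so that $\Phi(\square)=(1_\square,F)$ modulo $2\pi$.

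For any coefficients $v_\square$, Young's inequality for convolutions gives
\begin{equation}
\Big\|\sum_{\square\subset Q}v_\square\,1_\square\Big\|_{2\ell}^2\;\le\;C\ell^2\sum v_\square^2\;,
\end{equation}
because $\sum|\nabla1_\square|=4\ell$ and $\sum1_\square=\ell^2$. Choosing $v_\square=(1_\square,F)$ and using (\ref{dual}), we obtain $\sum(1_\square,F)^2\le C\ell^2z(Q)$. Therefore
\begin{equation}
\frac{1}{\ell^3}\sum_{\square\subset Q}\big[1-\cos\Phi(\square)\big]\;\le\;\frac C\ell\,\min\big(z(Q),1\big)\;.
\end{equation}
By (\ref{goal}), the loops in one layer contribute at most $C{\mathcal E}[u]$ to $S_{loop}$. Summing over the layers with (\ref{slice}), and then over the three orientations, we obtain (\ref{main}).

Some comments on this bound may be useful.
\begin{enumerate}
\item[i)] For a weak wave of momentum $|k|\gtrsim1/\ell_*$, the loops with $\ell\lesssim1/|k|$ give $\sum_\ell\ell F^2\sim F^2/|k|$ per site. This is the order of (\ref{nl}), so the weights $\ell^{-3}$ cannot be replaced by a more slowly decaying power.
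\item[ii)] For a uniform field $|F|\gtrsim\ell_*^{-2}$, the sum is of order $|F|^{3/2}$ per site, as is the exact continuum result~\cite{redlich}.
\item[iii)] Unlike (\ref{nl}), $S_{loop}$ is periodic in every flux. Like the fermions, it does not see Dirac strings.
\end{enumerate}

\section{The induced instanton anti-instanton interaction}\label{sec:inst}

We define the instanton charge of a cell as the outgoing flux $\sum\pm F_p$ divided by $2\pi$~\cite{dt}. The charge $\nu({\mathcal C})$ of a cube is the sum over its cells. Large loops only know the flux modulo $2\pi$, so we must check that they detect this charge.

Take $\Phi$ in $(-\pi,\pi]$, and call a square {\em excited\/} if $|\Phi|\ge\pi/4$. Divide each face of ${\mathcal C}$ into four squares, and repeat down to the plaquettes. Let $j({\mathcal C})$ be the number of excited squares met in this process, the faces included. We have the telescopic identity
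\begin{equation}
2\pi\,\nu({\mathcal C})\;=\;\sum_{\rm faces}\pm\Phi\;+\;\sum_{\square}\pm\Big[\sum_{{\rm quarters}\;\square'}\Phi(\square')-\Phi(\square)\Big]\;,
\end{equation}
where $\square$ runs over the squares that were divided.

Each bracket is a multiple of $2\pi$, of modulus at most $4\pi$, and it vanishes unless one of the quarters is excited. The first sum is a multiple of $2\pi$, of modulus at most $6\pi$, and it vanishes unless a face is excited. Hence $|\nu({\mathcal C})|\le3j({\mathcal C})$.

A given square of side $\ell'$ is met for $2(\ell/\ell')^2$ cubes of side $\ell\ge\ell'$. Summing over $\ell$,
\begin{equation}\label{count}
\sum_{\ell\le\ell_*}\frac1{\ell^3}\sum_{{\mathcal C}_\ell}|\nu({\mathcal C}_\ell)|\;\le\;12\sum_{\ell'\le\ell_*}\frac{\#\{\mbox{excited }\square_{\ell'}\}}{\ell'^3}\;\le\;C\,S_{loop}\;.
\end{equation}
With (\ref{main}), this proves (\ref{charges}). Note that (\ref{count}) remains true if both the cubes and the loops are restricted to a block. The left hand side is a multiscale count of charged regions, similar to the one used in~\cite{fs} to control the entropy of the two-dimensional Coulomb gas.

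Consider now a single pair, at distance $R$ in the maximum norm. No cube of side $\ell\le R$ contains both charges, and each charge lies in $\ell^3$ such cubes. Every scale up to $\min(R,\ell_*)$ then contributes at least $2$ to (\ref{count}), so that
\begin{equation}\label{pair}
\Gamma\;\ge\;c\,\ln\min(R,\ell_*)\;.
\end{equation}
For $m=0$ and $L\ge64R$ this reads
\begin{equation}\label{power}
\det D\;\le\;R^{-c}\,\det D_0\;,
\end{equation}
for {\em every\/} gauge field with these two instantons.

The power law suppression invoked in~\cite{fo} above a critical temperature thus holds at zero temperature for the lattice theory. It cannot be evaded by collimating the flux or by tuning the zero modes. The logarithm in (\ref{pair}) is the behaviour predicted in~\cite{bkw}. For massive fermions the bound stops growing at the Compton length, beyond which one expects the usual Coulomb interaction.

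\section{Instanton dipole liquid: stability against fluctuations}\label{sec:liquid}

Let us now integrate over link angles $\theta$, with $N$ staggered fields of integer charge $q\ge1$. The fermions couple to $U=e^{iq\theta}$, and instantons are defined in terms of $U$ as before. The action is
\begin{equation}
S\;=\;\beta\sum_p(1-\cos\theta_p)\;+\;N\,\Gamma[U]\;,\qquad\beta\ge0\;,
\end{equation}
where $\theta_p\in(-\pi,\pi]$ is the plaquette angle. Constants may now depend on $q$. We assume $L\ge\ln(\beta+N)$, which is harmless in the thermodynamic limit.

\subsection{The entropy of the gauge field}

Cut the lattice by two opposite planes bisecting links, and gauge those links to one. By subsection~\ref{ssec:refl}, the determinant takes the form ${\rm Tr}[{\mathcal Y}(v)^\dagger{\mathcal Y}(u)]$. Here $u$ is the field in one half, $v$ is the mirror image of the field in the other, and ${\mathcal Y}$ is $\hat Y$ times the phases $\det W_x$. This is a positive semidefinite kernel. So is the Wilson weight~\cite{os}, and so are products of such kernels. The measure is therefore reflection positive on gauge invariant functions.

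Take a tiling by $n$ equal blocks of $|B|$ sites. Let $f_B$ be the reflected copies of a gauge invariant function of the links in one block. The chessboard estimate~\cite{fils} states that, for any set $I$ of blocks,
\begin{equation}
\Big\langle\exp\sum_{B\in I}f_B\Big\rangle\;\le\;\Big\langle\exp\sum_{{\rm all}\;B}f_B\Big\rangle^{|I|/n}\;.
\end{equation}
We shall deduce from it that
\begin{equation}\label{moment}
\sum_{{\rm all}\;B}f_B\le\frac S2\quad\Longrightarrow\quad\Big\langle\exp\sum_{B\in I}f_B\Big\rangle\;\le\;e^{C|I||B|}\;.
\end{equation}
Writing ${\mathcal Z}_s=\int{\mathcal D}\theta\,e^{-sS}$, with the normalized Haar measure, it suffices to show that ${\mathcal Z}_{1/2}\le e^{CV}{\mathcal Z}_1$.

For the numerator, (\ref{slice}) and (\ref{plaq}) give $\Gamma\ge c\sum_p(1-\cos q\theta_p)$. Keep only the $2V(1-1/L)$ plaquettes that contain the first axis and do not cross the boundary normal to it. Their angles are independent and uniform, so
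\begin{equation}\label{num}
{\mathcal Z}_{1/2}\;\le\;C^V(\beta+N)^{-V+V/L}\;.
\end{equation}

For the denominator, put $\delta=(\beta+q^2N)^{-1/2}$, and let $\langle\ldots\rangle_0$ be the uniform average over the set where all $|\theta|\le\delta$. A random gauge transformation makes the $V-1$ links of a spanning tree independent and uniform. It thus brings a given field into that set with probability at most $(\delta/\pi)^{V-1}$. Since $S$ is gauge invariant,
\begin{equation}
{\mathcal Z}_1\;\ge\;(\delta/\pi)^{2V+1}\langle e^{-S}\rangle_0\;\ge\;(\delta/\pi)^{2V+1}\,e^{-24V}\,\langle e^{-\Gamma}\rangle_0^N\;,
\end{equation}
where the last step uses $|\theta_p|\le4\delta$ and Jensen's inequality.

Let $\zeta=\langle U\rangle_0\ge e^{-q^2\delta^2/5}$. In the permutation expansion of the determinant, a link used once averages to $\zeta$. A link used twice gives $|U|^2=\zeta^2+(1-\zeta^2)$. Hence
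\begin{equation}
\langle\det(D+m)\rangle_0\;=\;\sum_{\mathcal M}(1-\zeta^2)^{|{\mathcal M}|}\;{\det}_{\mathcal M}(\zeta D_0+m)\;,
\end{equation}
where ${\mathcal M}$ runs over the sets of disjoint links, and $\det_{\mathcal M}$ is the minor with their endpoints removed. These minors are nonnegative, because $D_0$ is real and antisymmetric.

The term ${\mathcal M}=\emptyset$ alone gives $\langle e^{-\Gamma}\rangle_0\ge\zeta^V$. Thus ${\mathcal Z}_1\ge e^{-CV}(\beta+N)^{-V-1/2}$, and comparison with (\ref{num}) proves (\ref{moment}).

\subsection{Zero temperature}

We take $L_t=L\to\infty$. Let us say that an instanton is {\em unscreened up to\/} $R$ if, for each $\ell\le R$, at least half of the cubes of side $\ell$ containing it are charged. This certainly holds if there is no other instanton within distance $R$, but the definition also allows for a background of dipoles.

Let $R\le\ell_*$ be a power of two, and let $B$ be the block of side $2R$ centred on the cell in question. Take for $f_B$ a small constant times $N$ times the part of $S_{loop}$ due to loops inside $B$. By (\ref{main}), the hypothesis of (\ref{moment}) holds.

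If the instanton is unscreened up to $R$, then $f_B\ge cN\ln(2R)$ by (\ref{count}). Chebyshev's inequality bounds the probability of this event by
\begin{equation}\label{cheb}
\exp\big[CR^3-cN\ln(2R)\big]\;.
\end{equation}
For $R$ below a small constant times $N^{1/3}$, the first term is at most half the second. The event shrinks as $R$ grows. We conclude that, for $N\ge C$ and all $R\ge1$,
\begin{equation}\label{zeroT}
{\rm Prob}\big(\mbox{unscreened up to }R\big)\;\le\;\min(R,\,N^{1/3},\,1/m)^{-cN}\;,
\end{equation}
uniformly in $\beta\ge0$. For $m=0$, the density of instantons left unscreened at distance $N^{1/3}$ is at most $N^{-cN}$. It therefore falls faster than any exponential in $N$, which a finite instanton action per flavour would not produce.

\subsection{Finite temperature}

At temperature $T=1/L_t$ we can reach all distances. Light charged fields generate a potential for the Polyakov loop, and such a potential is expected to bind instantons linearly~\cite{dkkt}. To prove this we only need (\ref{plaq}) and (\ref{moment}), together with the bound derived next. We assume
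\begin{equation}\label{range}
m\le T\;,\qquad NT^3\ge C\;,
\end{equation}
with $C$ sufficiently large.

Let $e^{i\phi({\mathbf x})}$ be the Polyakov loop of $U$ at the spatial site ${\mathbf x}$. Apply (\ref{chess}) to blocks of size $1\times1\times L_t$. The reflected fields have no flux and a constant holonomy, so the determinant is explicit:
\begin{equation}
\Gamma\;\ge\;\sum_{\mathbf x}\frac1{L^2}\sum_{\mathbf p}\ln\frac{\cosh(\varepsilon_{\mathbf p}/T)+1}{\cosh(\varepsilon_{\mathbf p}/T)+\cos\phi({\mathbf x})}\;,
\end{equation}
where $4\sinh^2\varepsilon_{\mathbf p}=m^2+4\sin^2p_1+4\sin^2p_2$. The logarithm is at least $(1-\cos\phi)/[\cosh(\varepsilon_{\mathbf p}/T)+1]$, and a fraction $cT^2$ of the momenta has $\varepsilon_{\mathbf p}\le CT$. Combining this with (\ref{plaq}),
\begin{equation}\label{hol}
\Gamma\;\ge\;c\sum_p(1-\cos F_p)\;+\;c\,T^2\sum_{\mathbf x}\big[1-\cos\phi({\mathbf x})\big]\;.
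\end{equation}

A {\em column\/} is a block of size $2\times2\times L_t$, standing on a spatial plaquette. We call it {\em good\/} if all its plaquettes have $|F_p|<\pi T/2$ and its four Polyakov loops have $|\phi|<\pi/4$. Otherwise it is {\em bad}.

Let $f_B$ be $N/2$ times the terms on the right of (\ref{hol}) that belong to the column. In a bad column $f_B\ge cNT^2$, which by (\ref{range}) dominates the term $C|B|=4C/T$ in (\ref{moment}). Among any $k$ columns, at least $k/4$ belong to the same tiling. Therefore
\begin{equation}\label{bad}
{\rm Prob}\big(k\mbox{ given columns are bad}\big)\;\le\;e^{-cNT^2k}\;.
\end{equation}

A good column contains no instantons. Moreover, the total flux through its side above the spatial link from ${\mathbf x}$ to ${\mathbf y}$ equals $\pm[\phi({\mathbf y})-\phi({\mathbf x})]$. Indeed, the two numbers agree modulo $2\pi$, and both have modulus less than $\pi/2$.

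Now take a connected cluster of bad columns. Each link of its boundary borders a good column, so the outgoing flux is a sum of differences of $\phi$ along closed curves. This sum vanishes. {\em Every instanton thus belongs to an exactly neutral cluster.} There are at most $C^k$ connected sets of $k$ columns containing a given one, and (\ref{bad}) yields
\begin{equation}\label{tail}
{\rm Prob}\big(\mbox{a given column is in a cluster of size}\ge k\big)\;\le\;e^{-cNT^2k}\;,
\end{equation}
for all $k\ge1$, uniformly in $L$ and $\beta$. This is the instanton dipole liquid, with no assumption on its effective action.

\subsection{Deconfinement}

A test charge equal to that of the fermions can be screened by pair creation for any mass, so it does not distinguish the phases. Following~\cite{gss}, we use a fractional charge. Let $q\ge2$, and let ${\mathcal P}({\mathbf x})$ be the Polyakov loop of $e^{i\theta}$, so that ${\mathcal P}^q=e^{i\phi}$. It is an order parameter for an exact global $Z_q$ symmetry.

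We now require of a good column, in addition, that $|\theta_p|<\pi/q$ on all its plaquettes. If $k$ given columns violate this condition, we may pick in each one a cell with an offending face. There are at most $T^{-k}$ ways of doing so, and at least $k/8$ of the chosen cells belong to the same tiling by $2\times2\times2$ blocks.

Using (\ref{moment}) with $f_B=\frac\beta2\sum_{p\subset B}(1-\cos\theta_p)$, the probability of these $k$ violations is at most $(T^{-1}e^{C-c\beta})^k$. Suppose that
\begin{equation}\label{betarange}
\beta\;\ge\;C\ln(1/T)\;.
\end{equation}
Together with (\ref{bad}), we see that $k$ given columns are bad with probability at most $\xi^k$. The number $\xi$ can be made as small as we wish by increasing the constants in (\ref{range}) and (\ref{betarange}).

In a good column $F_p=q\theta_p$, so the phases of neighbouring loops ${\mathcal P}$ differ by less than $\pi/2q$. Each phase is also within $\pi/4q$ of that of a $q$-th root of unity. The root must then be the same for the whole column.

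If two sites ${\mathbf x}$, ${\mathbf y}$ are not joined by links that border good columns, some closed chain of bad columns either surrounds one of them or winds around the torus. There are at most $C^k$ chains of length $k$ of the first kind. There are at most $L^2C^k$ of the second, and these have $k\ge L$. For small $\xi$, the total probability is below $1/10$.

In the remaining cases the two sites share the same root, and the real part of ${\mathcal P}({\mathbf x})\bar{\mathcal P}({\mathbf y})$ is at least $\cos(\pi/2q)\ge1/\sqrt2$. The average is real by charge conjugation, and we obtain
\begin{equation}\label{lro}
\big\langle{\mathcal P}({\mathbf x})\,\bar{\mathcal P}({\mathbf y})\big\rangle\;\ge\;\frac12\;,
\end{equation}
for all ${\mathbf x}$, ${\mathbf y}$ and uniformly in $L$. The free energy of two opposite unit charges never exceeds $T\ln2$: they are deconfined. For massless fermions this holds down to temperatures of order $\max(N^{-1/3},e^{-c\beta})$.

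\section*{Conclusions}

We have shown that the exact effective action of light staggered fermions dominates a sum of Wilson loops with scale invariant weights. The fermion mass enters only through the size of the largest loop. For massless fermions the sum extends to all scales, and it assigns a fixed cost to each scale at which an instanton remains unscreened.

This provides a proof, at zero temperature and for every gauge field, of the binding mechanism on which the argument of~\cite{fo} relies. It also complements the large-$N_f$ analysis of~\cite{bkw,hermele}: no background, however far from the symmetric saddle, escapes the logarithm. We have not shown that the optimal coefficient is the one found at that saddle.

With the gauge field dynamical, we derived the dipole liquid and the deconfinement of fractional charges above a temperature which vanishes as $N$ and $\beta$ grow. The binding there is at least linear, whereas the one used in~\cite{aa,fo} is logarithmic. On the other hand, our estimates require $N$ to be large, while those references consider as few as two flavours.

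At zero temperature, the power law in (\ref{zeroT}) is established only up to distances of order $N^{1/3}$. Beyond them, the entropy term in (\ref{cheb}) takes over. The screening proposed in~\cite{hs} would set in at distances exponentially large in $N$, so our results neither confirm nor exclude it. A proof of the zero temperature perimeter law for fractional charges at fixed $N$ remains open.

\end{document}
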